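\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\eps{\varepsilon}
\def\tm{\mathit{time}}
\newenvironment{thm}[1]{\par\medskip\noindent{\sc #1.}\ \slshape}{\par\medskip}
\newenvironment{alg}[1]{\par\medskip\noindent{\bf Algorithm #1}%
  \begin{itemize}\parskip=0ex\itemsep=0ex}{\end{itemize}}
\def\pf#1{\par\medskip\noindent{\it #1.}\ }
\def\qed{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}
{\LARGE\sc Speeding up Algorithms\\[1ex] without Proving Time Bounds}\\[3ex]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Hutter's algorithm matches, up to a small factor and additive terms, every
provably correct program with a provable and quickly computable time bound.
It is shown that the time bound need not be provable. A single algorithm stays
within a factor of 4 of every quickly computable bound that is merely true.
For inversion problems no proofs are needed at all, and 4 replaces the
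exponential factor of Levin search. The factor $1+\eps$ known for provable
bounds can be retained together with an absolute factor for true bounds, and the
exact trade-off between the two is determined. The matching lower bounds hold
unconditionally for problems with a decidable set of admissible inputs. If
every input is admitted, the optimality of 4 follows from a hypothesis of proof
complexity. No absolute factor is possible relative to the running time itself.
\end{abstract}

\section{Introduction}

A basic question about any computational problem is whether one algorithm can
keep up with all others. For inverting a function, Levin search \cite{Lev73} does
so, but it may lose a factor $2^{l(p)}$ against a program $p$ of length $l(p)$.
For general problems, Blum's speed-up theorem \cite{Blu67} excludes such an
algorithm. Hutter \cite{Hut00} avoided both obstacles by restricting the
competitors. Given a program $p^*$, his algorithm computes $p^*(x)$ in time
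\[
  5\,t(x)+d\cdot\tm_t(x)+c
\]
whenever some $p$ is provably equivalent to $p^*$ and provably runs in time
$t(x)$. Here $\tm_t(x)$ is the time needed to evaluate the bound,
$d=40\cdot2^{l(p)+l(t)}$, and $c$ is independent of $x$. He later lowered the
factor 5 to $4+\eps$ \cite{Hut02} and to $1+\eps$ (\cite{Hut05}, see also
\cite{Sch04}). These results and the variant in \cite{Che17} all require a
proof of the time bound, a limitation pointed out by Fortnow \cite{For03}.
If the bound is true but unprovable, the guaranteed factor is again exponential
in $l(p)$.

We remove this requirement. Fix $p^*$ and an enumerable set $X$ of admissible
inputs. In Hutter's theorem $X$ consists of all inputs. A pair of programs
$(p,t)$ is called
\begin{itemize}\itemsep=0ex
\item a {\it candidate} if $p$ is provably equivalent to $p^*$ on $X$;
\item {\it valid} if in addition $\tm_p(x)\le t(x)$ for all $x\in X$ on which
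  $t$ halts;
\item {\it certified} if this inequality is provable as well.
\end{itemize}
As in \cite{Hut00}, the reference machine is assumed to run programs under a time
limit without slowing them down (Section~\ref{secMachine}).

\begin{thm}{Theorem 1}
Let $1<a\le2$ and $\eps>0$. The algorithm $M_{p^*}$ of Section~\ref{secFast}
computes $p^*$ on $X$, and for all $x\in X$
\begin{align*}
 i)\quad &\tm_{M_{p^*}}(x)\le\Big(\frac{a^2}{a-1}+\eps\Big)\,t(x)
     +d_t\,\tm_t(x)+c_{p,t} &&\mbox{if $(p,t)$ is valid,}\\
 ii)\quad &\tm_{M_{p^*}}(x)\le(a+\eps)\,t(x)
     +d_t\,\tm_t(x)+c_{p,t} &&\mbox{if $(p,t)$ is certified.}
\end{align*}
The constants do not depend on $x$, and $d_t=O(2^{l(t)})$ does not depend on $p$.
For a certified pair, $c_{p,t}$ is at most exponential in the length of the
certifying proof.
\end{thm}

For $a=2$ the two factors are $4+\eps$ and $2+\eps$. So Hutter's inequality holds
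with a smaller factor and without the proof of the time bound. For $a$ close to 1
we recover the factor $1+\eps$ and also obtain an absolute factor for all
valid pairs. The value 4 itself is attained if the term for evaluating $t$ is
allowed to grow slightly.

\begin{thm}{Theorem 2}
The algorithm $\tilde M_{p^*}$ of Section~\ref{secFast} computes $p^*$ on $X$.
For every valid pair $(p,t)$ and all $x\in X$,
\[
 \tm_{\tilde M_{p^*}}(x)\le\max\{4\,t(x),\;D\log^2\!D\},\qquad
 D=d_t\,\tm_t(x)+c_{p,t},
\]
where $d_t=O(2^{l(t)})$. In particular, if $\tm_t=o(t/\log^2t)$, then
$\tm_{\tilde M_{p^*}}(x)\le4\,t(x)$ whenever $t(x)$ is large enough.
\end{thm}

The idea is that a false time bound has a counterexample, which can be found in a
time independent of the current input. For each of a growing sequence of
budgets we run just one program. It belongs to the first candidate that is not yet
refuted and claims to meet the budget. This candidate may still be wrong. But
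only finitely many candidates precede a given valid pair, and the wrong ones among
them are gone after constant time.

Trusting the first unrefuted hypothesis is Gold's identification by enumeration
\cite{Gol67}. The proof search and the weighted evaluation of time bounds are taken
from \cite{Hut00}. Choosing the budgets is an instance of {\it online bidding},
for which the optimal ratio 4 is folklore \cite{CKNY08}. The curve
$a^2/(a-1)$ was found by Angelopoulos et al.\ \cite{ADJKR20} for bidding with
untrusted advice. What is new here is the reduction of universal speed-up to
bidding, and the converse, that no program can do better than a bidder.

Section~\ref{secAppl} gives applications, including one to Levin search. The
algorithms are defined in Section~\ref{secFast} and analyzed in
Section~\ref{secTime}, on the machines described in Section~\ref{secMachine}.
Section~\ref{secLower} shows that the factors are optimal, that the term
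$d_t\,\tm_t$ cannot be dropped, and that the constants for valid pairs cannot be
made computable. Section~\ref{secAll} treats optimality when all inputs are
admitted. Generalizations and conclusions follow in Sections~\ref{secGen}
and~\ref{secConc}.

\section{Applicability}\label{secAppl}

Correctness is often much easier to prove than speed. To find the least prime
above $x$, one may test $x+1,x+2,\dots$ with a polynomial time primality test.
This is evidently correct, while a running time polynomial in $\log x$ is a
consequence of Cram\'er's conjecture. Theorem~2 applies to such a bound if it
is true, whether or not it can be proved.

The usual worst-case bounds, like $\lceil cn^{2.5}\rceil$ for inputs of size
$n$, can be evaluated from $n$ in polylogarithmic time. Suppose that some provably
correct program multiplies $n\times n$ matrices in $cn^2\lceil\log n\rceil$ steps,
for an integer $c$, with $n$ given as part of the input. Then $\tilde M_{p^*}$ needs
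at most $4cn^2\lceil\log n\rceil$ steps for all large $n$, even if that program
defies analysis.

When answers can be checked, the proof of correctness is superfluous too. Let $g$
be a computable function. For any program $p$, let $p^+$ run $p$ on $x$, return
the result $y$ if $g(y)=x$, and loop forever otherwise. Levin search takes time
$O(2^{l(p)}\tm_{p^+}(x))$.

\begin{thm}{Corollary 3}
There is an explicit algorithm that inverts $g$ on its range and obeys the bound
of Theorem~2 for all programs $p$ and $t$ such that $\tm_{p^+}\le t$ on the range
of $g$. No provability is assumed.
\end{thm}

For instance, one explicit algorithm finds satisfying assignments of all large
satisfiable formulas within four times any worst-case bound of the usual kind that
any program achieves, checking included. Trevisan \cite{Tre10} showed that the
slowdown of universal search cannot be polynomial in $l(p)$ unless P$=$NP. There
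is no conflict, since the dependence on $p$ has moved into the additive constant,
which is enormous.

For general problems the proof of correctness must stay. Every $p$ has a
{\it counter}, a program $t$ that calls $p$ with limits $1,2,4,\dots$ and returns
the first limit that suffices. It satisfies
\begin{equation}\label{counter}
  \tm_p\le t\le2\,\tm_p,\qquad \tm_t\le5\,\tm_p+O(1).
\end{equation}
If Theorem~1 held for all correct programs, it would thus provide an algorithm
optimal up to constant factors for every problem, contrary to \cite{Blu67}.

\section{The Fast Algorithm}\label{secFast}

Programs form a prefix-free set of binary strings. Proofs are taken in a sound
formal system that contains Peano arithmetic and has proofs checkable in
polynomial time. The output of $t$ is read as a natural number. If $t$ does not
halt on $x$, we put $t(x)=\tm_t(x)=\infty$.

Algorithm $A$ does not depend on the input and never stops. It divides its
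time equally among three tasks.

\begin{alg}{$A$}
\item Report every candidate $(p,t)$ once.
\item Search through all pairs $(p,t)$ and all $y\in X$. If $t(y)$ halts and $p$
  does not halt on $y$ within $t(y)$ steps, report $(p,t)$ as {\it refuted}.
\item Go through all proofs in order of length. If one shows that a pair is
  certified, by proving both the equivalence and the time bound, report the
  pair as {\it certified}.
\end{alg}

A candidate is eventually refuted if and only if it is not valid. The work on an
input $x$ is divided into {\it rounds}. A round has a budget $b$ and an allowance
$s$, and consists of $B$ followed by $C$. The integer $\nu$ is a constant fixed
in Section~\ref{secTime}.

\begin{alg}{$B$}
\item Run $A$ from the start for $\lfloor s^{1/\nu}\rfloor$ steps.
\item Call each $t$ occurring in its reports once on $x$, with limit
  $\lfloor2^{-l(t)}s\rfloor$.
\item If the call returns a value $t(x)\le b^2$, {\it record} this value.
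\end{alg}

\begin{alg}{$C$}
\item Consider the reported pairs $(p,t)$ with a recorded value $t(x)\le b$.
\item If one of them is reported as certified, choose it. Otherwise choose the
  earliest reported candidate among them that is not reported as refuted.
  If there is none, end the round.
\item Call the chosen $p$ on $x$ with limit $b$. If it halts, stop with its output.
\end{alg}

It remains to choose $b$ and $s$. The algorithm $M_{p^*}$ uses rationals
$\lambda>1$ and $\eta>0$, an integer $K\ge2$, and a large integer $n_0$. The
{\it level} of a number $y$ is the least integer $v\ge0$ with $\lambda^v\ge y$.
Let
\[
  \Gamma=\{iK+j(K+1):\ i,j=0,1,2,\dots\}.
\]
This set contains every integer $\ge K^2$.

\begin{alg}{$M_{p^*}$}
\item Put $n:=n_0$ and repeat the following.
\item Perform a round ``at level $n$'', with $b=\lfloor\lambda^n\rfloor$ and
  $s=\lfloor\eta\lambda^n\rfloor$.
\item Among the levels of the recorded values of pairs reported as certified,
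  find the least $v$ with $v-n\in\Gamma$.
\item If $v$ exists and $K$ does not divide $v-n$, put $n:=n+K+1$. Otherwise put
  $n:=n+K$.
\end{alg}

The budgets grow almost geometrically. The choice between $K$ and $K+1$
steers them onto a certified bound, so that the last budget is not wastefully large.
The second algorithm does not steer.

\begin{alg}{$\tilde M_{p^*}$}
\item For $j=j_0,j_0+1,\dots$, where $j_0$ is a large constant, perform a round with
  $b_j=\lfloor2^{j-1}\sqrt{j+1}\rfloor$ and $s_j=\lfloor2^{j-4}j^{-3/2}\rfloor$.
\end{alg}

\section{Time Analysis}\label{secTime}

Constants hidden in $O(\,)$ may depend on the algorithm, and hence on
$p^*,X,a,\eps$, but in this section not on $p$, $t$ or $x$.

\paragraph{The cost of a round.}
By Kraft's inequality, the limits of the calls in $B$ add up to at most $s$. The
call in $C$ has limit $b$. In both algorithms $\log b=O(\log s)$. All other work,
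including the overhead of the calls and the choice of the next $b$ and $s$, is
therefore polynomial in $s^{1/\nu}+\log s$ (Section~\ref{secMachine}), with a degree
independent of $\nu$. Choose $\nu$, and then $n_0$ and $j_0$, so large that this
work takes at most $s$ steps. A round then takes at most $b+2s$ steps. We also
require $\lambda^{n+2K^2}\le\lfloor\lambda^n\rfloor^2$ for all $n\ge n_0$.

\paragraph{The last round.}
Let $(p,t)$ be valid. Only finitely many candidates are reported before it.
Hence there is a number $T_A$ of steps after which $A$ has reported $(p,t)$ and has
refuted every earlier candidate that is not valid. If $(p,t)$ is certified, we
instead let $T_A$ be the number of steps until it is reported as certified. This
is at most exponential in the length of the proof. In either case put
\[
  E=2^{l(t)}\tm_t(x)+T_A^{\,\nu}.
\]

\begin{thm}{Lemma 4}
If $x\in X$, a round with $b\ge t(x)$ and $s\ge E$ ends the computation.
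\end{thm}

\pf{Proof}
In this round $A$ makes at least $T_A$ steps and $t(x)$ is recorded, so $C$ chooses
some pair $(p',t')$ with $t'(x)\le b$. Either this pair is certified, or it is an
unrefuted candidate reported no later than $(p,t)$. It is valid in both cases, by
soundness or by the choice of $T_A$. Thus $\tm_{p'}(x)\le t'(x)\le b$.\qed

Any output is that of a program equivalent to $p^*$, and so is correct. The program
$p^*$ and its counter form a valid pair, so by Lemma~4 both algorithms halt whenever
$p^*$ does.

\pf{Proof of Theorem 1}
Put $\rho=\lambda^K$ and $\kappa=(1+2\eta)\rho/(\rho-1)$. Consecutive levels differ
by at least $K$. The total time up to the end of a round at level $n$ is therefore
at most
\begin{equation}\label{total}
  (1+2\eta)\,\lambda^n\,(1+\rho^{-1}+\rho^{-2}+\cdots)=\kappa\lambda^n .
\end{equation}
Take $\lambda$ close to 1, $\eta$ close to 0, and $K$ such that $\rho$ is close
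to $a/(a-1)$. Then $\kappa$ is close to $a$, and we can arrange that
\[
  \lambda\kappa\le a+\eps,\qquad\lambda\rho\kappa\le\frac{a^2}{a-1}+\eps .
\]

{\it i)} Let $n$ be the level of the last round. If $n>n_0$, the preceding level
$n'\ge n-K-1$ satisfies $\lambda^{n'}<t(x)$ or $\lfloor\eta\lambda^{n'}\rfloor<E$,
by Lemma~4. So $\lambda^n\le\max\{\lambda\rho\,t(x),O(E)\}$, and (\ref{total}) gives
\begin{equation}\label{valid}
  \tm_{M_{p^*}}(x)\le\max\{\lambda\rho\kappa\,t(x),\;O(E)\}.
\end{equation}

{\it ii)} Let $(p,t)$ be certified and let $v$ be the level of $t(x)$. If no round
has $s\ge E$, the time is $O(E)$ by (\ref{total}). Otherwise let $n_1$ be the level
of the first such round, so that $\lambda^{n_1}=O(E)$. If $v<n_1+K^2$, then
$t(x)=O(E)$, and the time is $O(E)$ by (\ref{valid}).

Now let $v\ge n_1+K^2$. We claim that the last round has level at most $v$.
Unless the algorithm stops before, it reaches a first level $n\ge n_1$ with
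$v-n\le2K^2$. Since each increment is at most $K+1\le K^2$, we have $v-n\ge K^2$, and so
$v-n\in\Gamma$. Also $t(x)\le\lambda^{n+2K^2}\le b^2$, so $t(x)$ is recorded. The
following statement thus holds at level $n$:
\begin{quote}
Some pair reported as certified has a recorded value whose level $v'$
satisfies $v'\le v$ and $v'-n\in\Gamma$.
\end{quote}
Take the least such $v'$, which is the level found by $M_{p^*}$. If $v'=n$, the round
is the last one. Suppose $v'>n$. If $K$ divides $v'-n$, then $v'-n-K\in\Gamma$. If not,
every representation of $v'-n$ uses $K+1$, and $v'-n-(K+1)\in\Gamma$. Reports and
recorded values reappear in later rounds, because $b$ and $s$ do not decrease. So the
statement holds again in the next round. As it implies $n\le v$, the claim follows.
By (\ref{total}) the time is at most $\kappa\lambda^v\le\lambda\kappa\,t(x)$.

In all cases the term $O(E)$ has the form $d_t\,\tm_t(x)+c_{p,t}$ with the stated
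constants.\qed

\pf{Proof of Theorem 2}
The binomial series gives $\sqrt{1+h}+\sqrt{1-h}\le2-h^2/4$ for $0\le h\le1$. With
$h=1/j$ this yields
\[
  b_j+2s_j\le2^{j-1}\big(\sqrt{j+1}+\tfrac14j^{-3/2}\big)
          \le2^j\sqrt j-2^{j-1}\sqrt{j-1}.
\]
So the time up to the end of round $j$ is at most $2^j\sqrt j$. Let $j$ be the last
round. If $j=j_0$, the time is $O(1)$. Otherwise $b_{j-1}<t(x)$ or $s_{j-1}<E$, by
Lemma~4. In the first case $t(x)>2^{j-2}\sqrt j$, as $t(x)$ is an integer, and the
time is less than $4t(x)$. In the second case $2^jj^{-3/2}=O(E)$. Then $j=O(\log E)$
and $2^j\sqrt j=O(E\log^2E)$. Take for $D$ a suitable multiple of $E$.\qed

\pf{Proof of Corollary 3}
The proofs above use only that the candidates can be enumerated and that their
programs never give a wrong answer on $X$. Let $X$ be the range of $g$, let the
candidates be all pairs $(p^+,t)$, and report no pair as certified. Exhaustive search
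and its counter supply a valid pair, so the algorithm halts on all of $X$.\qed

\section{Assumptions on the Machine Model}\label{secMachine}

We have used three properties of the reference machine.
\begin{enumerate}\itemsep=0ex
\item Its computations can be simulated effectively, with their steps counted.
\item It performs Turing machine computations not involving $x$ with polynomial overhead.
\item A program can call any $p$ on the current input with a limit $b$. The call costs
  $\min\{b,\tm_p(x)\}$ steps plus an overhead polynomial in $l(p)+\log b$. If $p$ halts,
  the caller can halt with the same output within this overhead. It can also
  obtain $\min\{p(x),y\}$, for a given number $y$, in time polynomial in $\log y$.
\end{enumerate}
The third property is our form of the real-time simulation with abort assumed in
\cite{Hut00}. Parallel execution is not needed. If calls are slowed down by a
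fixed factor $\sigma$, the upper bounds hold after multiplication by $\sigma$.

Lower bounds require a concrete model. We take a random access machine (RAM) whose
registers hold natural numbers. Loading a constant, copying, addition, truncated
subtraction, indirect access to memory and conditional jumps take one step each. The
input is a read-only array $x[0],x[1],\dots$ of natural numbers, almost all zero. It is
accessed only by the one-step instruction $R:=x[R']$. A call instruction with a timer
runs a stored program $p$ in fresh memory, at a cost of $l(p)+O(1)$ plus the steps
that $p$ makes. This machine has the three properties, and it reads at most one input cell
per step. Sections~\ref{secLower} and~\ref{secAll} refer to it.

\section{Optimality}\label{secLower}

We say that a program $M$ {\it has factor $r$} for a class of pairs if for each
$(p,t)$ in the class there are constants $d,c$ with
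$\tm_M(x)\le r\,t(x)+d\,\tm_t(x)+c$ on $X$. Nothing is assumed about how $M$ works.

\begin{thm}{Theorem 5}
i) For every $r<4$ there are a total program $p^*$ and a decidable set $X$ such that no
program computing $p^*$ on $X$ has factor $r$ for the valid pairs.

\noindent ii) For $1<a\le2$ and $r<a^2/(a-1)$ there are such $p^*$ and $X$ for which no
program computing $p^*$ on $X$ has both factor $a$ for the certified pairs and factor
$r$ for the valid pairs.
\end{thm}

The hard inputs contain $m$ linked lists, where $m$ is a constant. Cells $0,\dots,h$
form a {\it header}, whose first entry is a scale $k=x[0]$. List $i$ starts in cell
$h+i$ and has a length $\ell_i$, which is a fixed multiple of $k$. Its {\it end value}
$y_i(x)$ is obtained from $R=h+i$ by executing $R:=x[R]$ exactly $\ell_i$ times.
This is defined for every array. If $\ell_i$ is a multiple of $uk$, we can use a loop
consisting of $u$ reads, a decrement and a jump. Thus $y_i(x)$ can be found in
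\begin{equation}\label{read}
  (1+2/u)\,\ell_i+O(1)
\end{equation}
steps. Given an ordering of the lists, let $C_i$ be the total length of list $i$ and
of all lists preceding it.

\begin{thm}{Lemma 6}
From a program $M$, a header, lengths $\ell_i\ge1$ and numbers $y_i$ one can compute an
array $x$ and an ordering of the lists with the following properties. The array has
the given header and end values. Its lists consist of distinct cells outside the header.
On $x$, the program $M$ does not read the last cell of list $i$ before step $C_i$.
\end{thm}

\pf{Proof}
Simulate $M$ for $4\sum_i\ell_i$ steps, or until it halts, and fix each cell outside the
header when it is first read. Every unfinished list has one unread {\it front} cell,
initially $h+i$. If $M$ reads the front of list $i$ and this is its $\ell_i$-th cell,
write $y_i$ there; the list is then finished. If $M$ reads an earlier front, write the
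least address that is unread and belongs neither to the header nor to a list. This address
becomes the new front. Any other cell receives 0. After the simulation, complete the
unfinished lists by the same rule and fill all remaining cells with 0.

Order the lists by the time at which they were finished, with the unfinished ones last.
When list $i$ is finished during the simulation, $M$ has read all its cells and all cells
of the preceding lists. This takes at least $C_i$ steps. The last cell of any other list
is not read during the first $4\sum_j\ell_j$ steps.\qed

For a nonempty set $I$ of lists, let $x^0$ and $x^1$ arise from $x$ by overwriting the end
values of the lists in $I$ with 0 and with 1, respectively. Until $M$ reads one of these
cells, its runs on the three arrays agree. Hence
\begin{equation}\label{fool}
  M(x^0)\ne M(x^1)\quad\mbox{implies}\quad
  \tm_M(x^0),\ \tm_M(x^1)\ \ge\ \min_{i\in I}C_i .
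\end{equation}

The next lemma is a finite form of the bidding lower bounds of \cite{CKNY08,ADJKR20}.
We include a proof of the version needed.

\begin{thm}{Lemma 7}
Suppose that (I) $r<4$, or that (II) $1<a\le2$ and $r<a^2/(a-1)$. There are integers $q,m\ge1$
such that, for lengths $\ell_1,\dots,\ell_m$ proportional to $q+1,\dots,q+m$, every ordering
satisfies $\min_{j\ge i}C_j>r\ell_i$ for some $i$, or, in case (II) only, $C_m>a\ell_m$.
\end{thm}

\pf{Proof}
We may assume $r\ge1$. Choose $q$ such that $r'=r(1+1/q)$ obeys the same strict inequality
as $r$. Consider an ordering with $\min_{j\ge i}C_j\le r\ell_i$ for all $i$. Let
$i_1<\dots<i_N=m$ be the lists whose index exceeds all indices preceding them in the ordering. Put
$\beta_j=\ell_{i_j}$ and $S_j=\beta_1+\dots+\beta_j\le C_{i_j}$. The first list with index
greater than $i_j$ is $i_{j+1}$. Therefore
\[
  S_1\le r\ell_1,\qquad S_{j+1}\le r\,\ell_{i_j+1}\le r'\beta_j .
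\]
In particular $\ell_m\le S_N\le(r')^N\ell_1$, so a large $m$ forces a large $N$.

Let $z_j=S_{j-1}/S_j<1$, with $S_0=0$. Since $\beta_j=(1-z_j)S_j$, we have
\[
  z_{j+1}\ge\frac1{r'(1-z_j)},\qquad\mbox{and in particular}\quad z_2\ge\frac1{r'} .
\]
In case (I), the inequality $z(1-z)\le\frac14$ gives $z_{j+1}\ge(4/r')z_j$. This is impossible
for large $N$.

In case (II), put $z^*=1-1/a\le\frac12$ and $\gamma=1/(r'z^*(1-z^*))>1$. If $z_j\le z^*$, then
$z_{j+1}\ge\gamma z_j$. If $z_j>z^*$, then $z_{j+1}>\gamma z^*>z^*$. So $z_N>z^*$ for large $N$,
and $C_m\ge S_N=\ell_m/(1-z_N)>a\ell_m$.\qed

We must still turn a slow run into a violation for one fixed valid pair. This is done by
letting the scale $k$ go to infinity.

\pf{Proof of Theorem 5}
Part ii) with $a=2$ follows from part i), so let $a<2$ there. Choose rationals $r_1>r$ and,
in part ii), $a_1>a$ that still satisfy the hypothesis of Lemma~7, and take $q,m$ for them.
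Choose $u$ with $(1+2/u)r<r_1$ and, in part ii), $(1+2/u)a<a_1$. Let $\ell_i=u(q+i)k$ and
\[
  p^*(x)=\min_{1\le i\le m}y_i(x).
\]
The program $p_i$ computes $y_i(x)$, returns it if it is 0 or 1, and runs $p^*$ otherwise. By
(\ref{read}) there are constants $c_0,c_1\ge1$ such that $p_i$ always halts within $c_1(k+1)$
steps, and within $t_i(x)=(u+2)(q+i)k+c_0$ steps if $y_i(x)\le1$. Both bounds can be computed
in constant time.

For every program $M$ and every $k\ge1$, apply Lemma~6 with header $(k,M)$ and all end values
equal to 2. In part ii), if $C_m>a_1\ell_m$, call $k$ {\it exceptional} for $M$ and put
$i(M,k)=m$. In all other cases let $i(M,k)$ be the least $i$ with $\min_{j\ge i}C_j>r_1\ell_i$,
which exists by Lemma~7. Put into $X$ the two arrays $x^0,x^1$ for $I=\{i(M,k),\dots,m\}$.

The set $X$ is decidable, since the header determines the construction. Each of its members has
$y_m\le1$, and none has both 0 and 1 among its end values. We include these two facts in the
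formula defining $X$. Then every $p_i$ is provably equivalent to $p^*$ on $X$, and $(p_m,t_m)$ is
certified.

Let $M$ compute $p^*$ on $X$. Since $p^*(x^0)=0$ and $p^*(x^1)=1$, we can apply (\ref{fool}). If
infinitely many $k$ are exceptional, then $\tm_M>a_1\ell_m$ on the corresponding inputs, whereas
$t_m=(1+2/u)\ell_m+c_0$. So $M$ does not have factor $a$ for $(p_m,t_m)$.

Otherwise let $i$ be the largest value that $i(M,k)$ takes infinitely often, and choose $k_0$ with
$i(M,k)\le i$ for all $k\ge k_0$. All members of $X$ with header $(k,M)$ and $k\ge k_0$ have
$y_i\le1$. Let $t$ return $t_i(x)$ on such headers and $c_1(k+1)$ on all others. Then $(p_i,t)$ is
valid and $t$ runs in constant time. For infinitely many $k$ we have $\tm_M>r_1\ell_i$ and
$t=(1+2/u)\ell_i+c_0$ on the corresponding inputs. So $M$ does not have factor $r$ for $(p_i,t)$.\qed

One would most like to do without time bounds and compare directly with $\tm_p$. One
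would also like effective constants. Neither is possible, however large the factor.

\begin{thm}{Theorem 8}
For every $r\ge1$ there is a total program $p^*$ with the following properties.

\noindent i) If $X$ is the set of all inputs, no $M$ computing $p^*$ satisfies
$\tm_M\le r\,\tm_p+c_p$ for all $p$ provably equivalent to $p^*$.

\noindent ii) For a suitable decidable $X$, there are no $M$ computing $p^*$ on $X$ and no computable
function $\gamma$ such that $\tm_M\le r\,t+\gamma(p,t)(\tm_t+1)$ on $X$ for all valid pairs.
\end{thm}

By (\ref{counter}), part i) shows that $d_t$ in Theorem~1 cannot be replaced by zero or by any
absolute constant.

\pf{Proof}
Take $m>4r+1$ lists, each of length $k$, and define $p^*,p_i,c_0,c_1$ as above with $u=1$. Thus
$p_i$ halts within $3k+c_0$ steps if $y_i\le1$. We apply Lemma~6 with all end values 2, and let $I$
consist of the last list in the ordering. By (\ref{fool}), a program $M$ that is correct on $x^0$ and
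$x^1$ needs at least $mk$ steps on them.

{\it i)} Let $p_i'$ return 0 if $y_i(x)=0$ and run $p^*$ otherwise. It is provably equivalent to $p^*$
on all inputs. Given $M$, some list $i$ comes last for infinitely many $k$. On the corresponding arrays
$x^0$, the program $p_i'$ takes only $3k+O(1)$ steps, and $m>3r$.

{\it ii)} Let $e$ encode a program $M$ and a Turing machine $\gamma$. Let $t_e$ return $3k+c_0$ on
header $(k,e)$ and $c_1(k+1)$ on all other headers. Its running time is at most some $c_2$ independent of
$e$. If $\gamma$ halts on $(p_1,t_e),\dots,(p_m,t_e)$, let $G$ be the sum of its outputs and running times
on these pairs, and put $k=c_0+(c_2+1)G$. For this one $k$, put the arrays $x^0,x^1$ constructed for $M$
with header $(k,e)$ into $X$.

The set $X$ is decidable, because $\gamma$ can be cut off after $k$ steps. As before, the $p_i$ are provably
equivalent to $p^*$ on $X$. If list $i$ came last in the construction for $e$, then $(p_i,t_e)$ is valid. The
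alleged bound then gives $mk\le r(3k+c_0)+k\le(4r+1)k$, a contradiction.\qed

\section{Optimality when All Inputs are Admitted}\label{secAll}

In Theorem~5 the set $X$ hides from $M$ which time bounds are true. When all inputs are admitted, a hard
propositional formula can play this role. A {\it refutation system} is a polynomial time checkable notion
of refutation under which exactly the unsatisfiable formulas have refutations. We assume:
\begin{quote}
(H) For every refutation system there are unsatisfiable formulas $\psi_1,\psi_2,\dots$, computable in time
polynomial in the index, such that for each $c$ only finitely many $\psi_n$ have a refutation of length at
most $n^c$.
\end{quote}
If hardness is demanded only for infinitely many $n$, this is a known form of the conjecture that there is
no optimal propositional proof system \cite{KP89,CFM11}. An almost-everywhere strengthening of that conjecture is
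also used in \cite{Ila25}.

\begin{thm}{Theorem 9}
Assume (H), and let $X$ be the set of all inputs. For every $r<4$ there is a total program $p^*$ such that no
program computing $p^*$ has factor $r$ for the valid pairs.
\end{thm}

\pf{Proof}
Choose $r_1<4$ and $q,m,u,\ell_i$ as for Theorem~5\,i). The header is now $(k,\phi_1,\dots,\phi_m)$, where the
$\phi_i$ are numbers coding formulas. Call a formula {\it small} if its code has at most $k^\delta$ bits. Fix a
rational $\delta>0$ so small that one can test in $O(\sqrt k+1)$ steps whether a number codes a small formula and a second
number codes an assignment satisfying it. The number 0 codes no assignment.

Say that list $i$ {\it passes} if $\phi_i$ is small and $y_i(x)$ satisfies it. Let $p^*$ return 0 if all lists pass,
and 1 otherwise. Let $p_i$ test list $i$, return 1 if it fails, and run $p^*$ otherwise. Then $p_i$ is provably
equivalent to $p^*$ on all inputs. Suppose that $M$ computes $p^*$ and has factor $r$ for the valid pairs.

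A sequence $\chi=(\chi_k)$ of unsatisfiable formulas is {\it easy} if $\chi_k$ can be computed from $k$ in
$O(\sqrt k+1)$ steps and is small for all large $k$. By (H), every refutation system has an easy sequence in
which only finitely many $\chi_k$ have refutations of length at most $k^2$. Indeed, take $\chi_k=\psi_n$ with
$n=\lfloor k^{1/f}\rfloor$ for a large integer $f$.

For a header and end values, let $G_j$ be the statement: {\it in the simulation of Lemma~6, within $r_1\ell_j$ steps,
$M$ halts or reads the last cell of one of the lists $j,\dots,m$.} The simulation does not use $y_i$ until the last
cell of list $i$ is read. So $G_j$ depends only on the header and on $y_1,\dots,y_{j-1}$. For small formulas
and assignments to them, it can be decided in time polynomial in $k$. We need two facts.

\smallskip
(a) {\it If $\chi$ is easy and $k$ is large enough, then $\phi_j=\chi_k$ implies $G_j$, whatever the other formulas and
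the end values are.} Let $t$ compute $\chi_k$ and compare it with $\phi_j$. If they agree, list $j$ fails on every
array with this header, and $t$ returns a bound $(1+2/u)\ell_j+O(\sqrt k+1)$ for the time of $p_j$. Otherwise $t$ returns a
bound $O(k+1)$ that covers every run of $p_j$. The pair $(p_j,t)$ is valid on all inputs, and $\tm_t=O(\sqrt k+1)$. Hence
for large $k$ the program $M$ halts within $r_1\ell_j$ steps on every array with $\phi_j=\chi_k$.

\smallskip
(b) {\it If all lists pass, then $G_1,\dots,G_m$ do not all hold.} On the array of Lemma~6, $M$ must read the last cell
of every list before halting. Otherwise overwriting that cell with 0 would change $p^*$ without changing the run. So $G_i$
implies $\min_{j\ge i}C_j\le r_1\ell_i$, and Lemma~7 applies.

\smallskip
We now prove the following statements by induction on $j=0,\dots,m$.
\begin{quote}
$(Q_j)$ For all easy sequences $\chi^{j+1},\dots,\chi^m$ there are infinitely many $k$ for which one can choose small
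formulas $\phi_1,\dots,\phi_j$ with satisfying assignments $y_1,\dots,y_j$ such that $G_1,\dots,G_j$ hold when
$\phi_i=\chi^i_k$ for $i>j$.
\end{quote}
The statement $(Q_0)$ is trivial. Suppose that $(Q_{j-1})$ holds and $(Q_j)$ fails. Then there are easy sequences
$\chi^{j+1},\dots,\chi^m$ and a $k_0$ such that no such choice exists for any $k\ge k_0$.

Define a refutation of a formula $\psi$ to be either a truth table showing that it is unsatisfiable, or the following
data: a number $k\ge k_0$ in unary for which $\psi$ is small, and small formulas $\phi_1,\dots,\phi_{j-1}$ with satisfying
assignments $y_1,\dots,y_{j-1}$, such that $G_1,\dots,G_j$ hold with $\phi_j=\psi$ and $\phi_i=\chi^i_k$ for $i>j$.
This can be checked in polynomial time. A satisfiable $\psi$ has no refutation, for adding a satisfying assignment $y_j$
would give a choice excluded by the definition of $k_0$. So we have defined a refutation system.

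Let $\chi$ be any easy sequence. Apply $(Q_{j-1})$ with $\chi^j=\chi$. For infinitely many $k$ we obtain data satisfying
$G_1,\dots,G_{j-1}$, and by (a) also $G_j$. Thus infinitely many $\chi_k$ have refutations of length $O(k)$, contrary to (H).

This proves $(Q_m)$, which contradicts (b).\qed

\section{Generalizations}\label{secGen}

The program $p^*$ may be replaced by a formal specification of a function. The candidates are then the pairs whose first
component provably meets the specification. The algorithms never need to execute $p^*$ itself, and the time bounds are unchanged.

Randomization beats the factor 4, just as it does in online bidding \cite{CKNY08}. Let $K$ be a power of two and
$\lambda=1+1/K$, so that $\rho<e$. Start $M_{p^*}$ at a level chosen uniformly from $n_0,\dots,n_0+K-1$, and always increase
the level by $K$. For a valid pair, let $v\ge n_0$ be the least level with $b\ge t(x)$ and $s\ge E$. The first scheduled level
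that is at least $v$ is uniform on $v,\dots,v+K-1$. By Lemma~4 and (\ref{total}), the expected time is at most
\[
  \kappa\lambda^v\,\frac{\rho-1}{K(\lambda-1)}=(1+2\eta)\rho\,\lambda^v
  \le(1+2\eta)\,e\lambda\,t(x)+O(E).
\]
The expected factor can therefore be made $e+\eps$, and the output is always correct. We do not claim that $e$ is optimal here.

\section{Summary \& Conclusions}\label{secConc}

Proofs of time bounds can be replaced by a search for counterexamples. This gives the factor 4 for every true and
quickly computable bound on a provably correct program, and for inversion problems it needs no proofs at all. Certified
bounds can be given a smaller factor $a$, at the price of the factor $a^2/(a-1)$ for the others, both up to $\eps$. By Theorem~5
these factors cannot be lowered in the generality in which we have stated them. The remaining restrictions are
needed too: Blum's theorem shows this for the proof of correctness, and Theorem~8 for the term that pays for evaluating the bound.

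The results are asymptotic. By Theorem~8, any absolute factor for valid pairs comes with constants that in general have no
computable bound. Our lower bounds concern deterministic random access machines, and one of them is conditional: when all inputs are
admitted, we have proved the optimality of 4 only under (H). Whether it holds there without any hypothesis remains open.

\end{document}
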